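\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mg}{\overline{\mathcal M}_{g}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mof}{\overline{M}_{0,4}}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\overline{Z}_{\Omega}}
\newcommand{\ch}{\operatorname{ch}}

\title{Covers of the projective line and an elementary proof of the slope formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of covers of $\PP^1$ with four branch points. Chen expressed its slope in the moduli space of curves in terms of monodromy. We prove his formula without Mumford's relation, Noether's formula or the Grothendieck-Riemann-Roch theorem. The direct image of the structure sheaf is flat away from the branch locus and splits into line bundles near it, and this reduces the computation to Riemann-Roch for line bundles on a surface. The computation of the Hodge class works for any number of branch points. We also derive the slopes of the Hurwitz spaces attached to cyclic covers and to quadratic differentials.
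\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moving a branch point of a cover of $\PP^1$ traces out a curve in $\Mg$, the moduli space of stable curves of genus $g$. The degrees of the Hodge class $\lambda$ and the boundary class $\delta$ on such curves were studied by Cornalba and Harris \cite{CH} for double covers, and by Harris and Morrison \cite{HM1} for simply branched covers. Chen \cite[Theorem 1.2]{C} computed them for four branch points and arbitrary ramification. His slope formula is the subject of this paper.

The proofs of such formulas known to us are of two kinds. The algebraic ones rest on the Grothendieck-Riemann-Roch theorem, usually through Mumford's relation $12\lambda=\kappa+\delta$ \cite[Theorem 5.10]{M}, after which one computes $\kappa$ on the covering surface. This is the method of \cite{C} and of van der Geer and Kouvidakis \cite{GK1}; see \cite{JK} for Galois covers. Its shortest form obtains $\kappa$ by pulling back the log canonical class, as in \cite{BR, SvZ}. The analytic proof of Kokotov, Korotkin and Zograf \cite{KKZ}, for simple branching, uses a theta function expression for the tau function and its asymptotics at the boundary.

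In the algebraic proofs the difficulty lies in Mumford's relation, which for these families is equivalent to the formula for $\lambda$ (Remark~\ref{mumford}). We compute $\lambda$ directly instead. The class $\kappa$ does not occur, and all intersection numbers are taken on the target. The tools are Riemann-Roch for line bundles, the description of Chern classes by curvature, and the resolution of $uv=t^N$. The denominator $12$ comes from the identity
\begin{equation}\label{sum}
\frac12\sum_{k=0}^{a-1}\frac ka\Big(1-\frac ka\Big)=\frac1{12}\Big(a-\frac1a\Big).
\end{equation}
The main step is Lemma~\ref{flat}. In Theorem~\ref{hodge} we use it to find the degree of $\lambda$ for any number of branch points, and in Theorem~\ref{slope} we obtain the slope formula. Corollaries~\ref{cyclic} and~\ref{quadratic} recover its two applications in \cite{C}.

Several ingredients are borrowed. The model $Y\to X$ and the vector bundle used below appear in \cite[\S 4]{GK2}; see also \cite{EJS}. The description of the eigensheaves of a cyclic cover is that of Esnault and Viehweg \cite[\S 3]{EV2}. That the Chern classes of a logarithmic connection are determined by its residues is due to Ohtsuki \cite{O}, cf.\ \cite[Appendix B]{EV1}, and Izawa \cite{I} localized the Chern numbers of covers with smooth ramification. Lemma~\ref{flat} is an easy case of this principle, and we prove it from scratch. Our contribution is the observation that this easy case can replace both Mumford's relation and the computation of $\kappa$. We work over $\mathbb C$ and use the classical topology for neighborhoods.

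\medskip

We begin by recalling what a \emph{family of admissible covers} $f\colon S\to T$ over a smooth connected projective curve $B$ looks like, cf.\ \cite[\S 4]{HMu} and \cite[3.G]{HM2}. Here $S$ and $T$ are families of connected nodal curves of genus $g$ and $0$, with smooth general fibers. The family $T$ has disjoint sections $\Sigma_i$ avoiding the nodes. The $B$-morphism $f$ is finite of degree $d$ and \'etale away from the $\Sigma_i$ and the nodes. After a finite base change it has the following form, where $t$ is a local coordinate on $B$.
\begin{itemize}
\item[(A)] The preimage of $\Sigma_i$ is a disjoint union of sections $\Gamma_{i,j}$. Along $\Gamma_{i,j}$, the map is $(x,t)\mapsto(u,t)=(x^{a_{i,j}},t)$.
\item[(B)] Near a node $p$ of a fiber, $T$ is given by $uv=t^{N_p}$. Near each point $q$ above $p$, the surface $S$ is given by $xy=t^{N_p/a_q}$ for a divisor $a_q$ of $N_p$, and $(u,v)=(x^{a_q},y^{a_q})$.
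\end{itemize}
The Hodge bundle of $\pi\colon S\to B$ is dual to $R^1\pi_*\OO_S$ and is unchanged by stabilizing the fibers. The Leray spectral sequence and Riemann-Roch on $B$ give
\begin{equation}\label{leray}
\chi(\OO_S)=\deg_B\lambda+(1-g)\chi(\OO_B).
\end{equation}
So we have to compute $\chi(\OO_S)$. We first recall a standard fact, with its proof, to make clear that Noether's formula is not involved.

\begin{lemma}\label{RR}
A vector bundle $V$ of rank $d$ on a smooth projective surface $X$ satisfies
$$\chi(V)=d\,\chi(\OO_X)+\ch_2(V)-\tfrac12c_1(V)\cdot K_X.$$
\end{lemma}

\begin{proof}
For a line bundle $L$, this is the formula $\chi(L)=\chi(\OO_X)+\frac12L\cdot(L-K_X)$ of \cite[V.1.6]{H}. Both sides are additive in exact sequences and are unchanged by pulling back to the blow-up of a point. After finitely many blow-ups, a rational section of the flag bundle of $V$ becomes a morphism, and then $V$ is a successive extension of line bundles.
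\end{proof}

Let $D$ be an effective divisor on a smooth analytic surface $U$. A \emph{cyclic cover of type $(a,D)$} is a finite map $W\to U$, with an action of the group $\mu_a$ of $a$-th roots of unity, of the following form. Locally on $U$, it is the normalization of $x^a=u$ for an equation $u$ of $D$, and $\mu_a$ acts by multiplying $x$. Writing $\{\ \}$ for the fractional part of the coefficients, we attach to it the $\mathbb Q$-divisors
$$\Delta_{W,k}=\Big\{\frac ka D\Big\},\qquad 0\le k<a.$$

\begin{lemma}\label{flat}
Let $\varphi\colon Y\to X$ be a finite morphism of degree $d$ from a normal surface to a smooth projective surface, \'etale outside finitely many disjoint compact curves. Suppose that each of these curves $Z$ has a neighborhood $U$ whose preimage is a disjoint union of cyclic covers $W\to U$, with all $\Delta_{W,k}$ supported on $Z$. Then
$$\chi(\OO_Y)=d\,\chi(\OO_X)+\frac12\sum_{W,k}\Delta_{W,k}\cdot(\Delta_{W,k}+K_X).$$
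\end{lemma}

\begin{proof}
We may take the neighborhoods $U$ to be disjoint. Put $V=\varphi_*\OO_Y$, so that $\chi(\OO_Y)=\chi(V)$. Over $U$ it is the direct sum of the eigensheaves $L_{W,k}$, consisting of the holomorphic functions $wx^k$ on $W$ with $w$ meromorphic on $U$. Since $W$ is normal, $wx^k$ is holomorphic exactly when its $a$-th power $w^au^k$ is, that is, when $\operatorname{div}w\ge-\lfloor kD/a\rfloor$. Hence $L_{W,k}$ is a line bundle, and $s\mapsto s^a$ gives
$$L_{W,k}^{\otimes a}\cong\OO_U(-a\Delta_{W,k}).$$
In particular, $V$ is a vector bundle.

Away from the curves $Z$, the formula $|s|^2(z)=\sum_{\varphi(y)=z}|s(y)|^2$ defines a Hermitian metric on $V$. It is flat, because the sheets of $\varphi$ give local orthonormal holomorphic frames. The summands $L_{W,k}$ are mutually orthogonal, and on $L_{W,k}$ we have $|s|^2=a|s^a|^{2/a}$.

We now modify this metric so that it extends over $Z$. Choose a smooth metric $\|\ \|$ on $\OO_X(-a\Delta_{W,k})$ that equals the absolute value of functions outside a compact subset of $U$. Give $L_{W,k}$ the squared norm $a\|s^a\|^{2/a}$, and keep the summands orthogonal. This defines a smooth metric on all of $V$. The Chern form of $L_{W,k}$ is $1/a$ times that of $\|\ \|$, so it is a form $\theta_{W,k}$ on $X$, supported in $U$, that represents $-\Delta_{W,k}$. The normalized curvature matrix of $V$ is diagonal with entries $\theta_{W,k}$ over each $U$, and is zero elsewhere. Taking the traces of this matrix and of its square, we get
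$$c_1(V)=-\sum_{W,k}\Delta_{W,k},\qquad \ch_2(V)=\frac12\sum_{W,k}\Delta_{W,k}^2.$$
Now apply Lemma~\ref{RR}.
\end{proof}

\begin{theorem}\label{hodge}
For a family of admissible covers as above,
$$12\deg_B\lambda=\sum_{i,j}(-\Sigma_i^2)\Big(a_{i,j}-\frac1{a_{i,j}}\Big)-\sum_qN_{f(q)}\Big(a_q-\frac1{a_q}\Big),$$
where $q$ runs over the nodes of the fibers of $S$.
\end{theorem}

\begin{proof}
Let $X$ be the minimal resolution of $T$, and let $Y$ be the normalization of $X$ in the function field of $S$. There is a birational morphism $\rho\colon Y\to S$, and $\rho_*\OO_Y=\OO_S$. By Leray, $R^1\rho_*\OO_Y$ injects into the corresponding sheaf for a resolution of $Y$. That sheaf is zero, because the singularities $xy=t^n$ of $S$ are rational. Thus $\chi(\OO_S)=\chi(\OO_Y)$.

The map $Y\to X$ is \'etale outside the sections $\Sigma_i$ and the exceptional curves of $X$. We check the hypothesis of Lemma~\ref{flat} and compute its terms, writing $\alpha=k/a$ and $\Delta=\Delta_{W,k}$.

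\emph{Sections.} By (A), a neighborhood of $\Gamma_{i,j}$ is a cyclic cover of type $(a_{i,j},\Sigma_i)$. (The local deck transformations glue, being determined by their action on the normal bundle of $\Gamma_{i,j}$.) Here $\Delta=\alpha\Sigma_i$. Adjunction gives $K_X\cdot\Sigma_i=-\Sigma_i^2-2\chi(\OO_B)$, so
\begin{equation}\label{sec}
\Delta\cdot(\Delta+K_X)=(-\Sigma_i^2)\,\alpha(1-\alpha)-2\alpha\,\chi(\OO_B).
\end{equation}

\emph{Nodes.} The point $uv=t^N$ is resolved by a chain of $(-2)$-curves $E_1,\ldots,E_{N-1}$. Near this chain $\operatorname{div}u=\sum_{j=1}^NjE_j$, where $E_N$ is the proper transform of $u=t=0$. By (B), each point $q$ above the node gives a cyclic cover of type $(a_q,\operatorname{div}u)$. Since $N\alpha$ is an integer, $\Delta=\sum_{j=1}^{N-1}\{j\alpha\}E_j$ is supported on the chain. Hence $\Delta\cdot K_X=0$ and
$$\Delta^2=-\sum_{j=0}^{N-1}\big(\{(j+1)\alpha\}-\{j\alpha\}\big)^2.$$
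Each of the $N$ differences is $\alpha$ or $\alpha-1$. They add up to zero, so exactly $N\alpha$ of them equal $\alpha-1$. Therefore
\begin{equation}\label{node}
\Delta\cdot(\Delta+K_X)=-N(1-\alpha)\alpha^2-N\alpha(1-\alpha)^2=-N\alpha(1-\alpha).
\end{equation}
If $N=1$, there is no chain and all $a_q=1$, so the node contributes zero, in agreement with \eqref{node}.

By Riemann-Hurwitz, the numbers $\alpha$ occurring in \eqref{sec} add up to $\sum_{i,j}(a_{i,j}-1)/2=d+g-1$. Also $\chi(\OO_X)=\chi(\OO_B)$, because $X$ is birationally ruled over $B$. So in Lemma~\ref{flat} the multiples of $\chi(\OO_B)$ add up to $(1-g)\chi(\OO_B)$. By \eqref{leray}, the remaining terms add up to $\deg_B\lambda$. Summing them over $k$ with \eqref{sum} gives the result.
\end{proof}

We now specialize to four branch points and $g\ge2$. Fix conjugacy classes ${\bf c}=(c_1,\ldots,c_4)$ in $S_d$, where $c_i$ has cycle lengths $a_{i,1},\ldots,a_{i,k_i}$. Let $Cov_d({\bf c})$ be the set of tuples ${\bf r}=(\gamma_1,\ldots,\gamma_4)$, up to simultaneous conjugation, such that $\gamma_i\in c_i$, $\gamma_1\gamma_2\gamma_3\gamma_4=1$, and the $\gamma_i$ generate a transitive group. This set classifies the connected covers with ramification $c_i$ over given points $p_i$. As the points move, the covers form a Hurwitz space, which is an unramified covering of $M_{0,4}$. Its components correspond to the orbits $\Omega$ of $\pi_1(M_{0,4})$ on $Cov_d({\bf c})$. Write $\ZZ$ for the closure of a component in the space of admissible covers, and $h\colon\ZZ\to\Mg$ for the map that stabilizes the domain curve.

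For $j=1,2,3$, fix a path along which $p_4$ tends to $p_j$. The cover ${\bf r}$ then degenerates to an admissible cover with domain $C_j({\bf r})$. The nodes $q$ of this curve correspond to the cycles of the monodromy around the vanishing loop, and $a_q$ is the length of the cycle. Put $\delta(q)=0$ if $q$ is a separating node with a side of arithmetic genus zero, and $\delta(q)=1$ otherwise. Thus $\delta(q)$ records whether $q$ survives the repeated contraction of rational tails, that is, of smooth rational components meeting the rest of the curve once. Example~\ref{bridge} compares this with the wording of \cite{C}. Set
$$\delta_\Omega=\sum_{{\bf r}\in\Omega}\sum_{j=1}^3\sum_{q\in C_j({\bf r})}\frac{\delta(q)}{a_q},\qquad
\delta'_\Omega=\sum_{{\bf r}\in\Omega}\sum_{j=1}^3\sum_{q\in C_j({\bf r})}\frac{1}{a_q}.$$
Changing a path only permutes the terms of these sums.

\begin{theorem}[Chen]\label{slope}
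On $\ZZ$ we have
$$\deg h^*\delta=\delta_\Omega,\qquad
12\deg h^*\lambda=\delta'_\Omega+\Big(d-\sum_{i=1}^4\sum_{j=1}^{k_i}\frac1{a_{i,j}}\Big)|\Omega|.$$
In particular, the slope $s(\ZZ)=\deg h^*\delta/\deg h^*\lambda$, whenever it is defined, equals
$$\frac{12\,\delta_\Omega}{\delta'_\Omega+\big(d-\sum_{i=1}^4\sum_{j=1}^{k_i}\frac1{a_{i,j}}\big)|\Omega|}.$$
\end{theorem}

\begin{proof}
Choose a finite map $B\to\ZZ$, of degree $m$ say, over which there is a family of admissible covers satisfying (A) and (B). Degrees on $B$ are $m$ times those on $\ZZ$. The surface $T$ is the pullback of the universal curve along a map $B\to\Mof$ of degree $n=m|\Omega|$. The universal curve is the pencil of conics on $\PP^2$ blown up at four points. It is smooth, it has three singular fibers with one node each, and its four sections are $(-1)$-curves. Hence $\Sigma_i^2=-n$, the number $N_p$ is the ramification index of $B\to\Mof$ below $p$, and $\sum_pN_p=3n$.

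A general path to one of the three boundary points of $\Mof$ has $n$ lifts to $B$, with $m$ lifts for each ${\bf r}\in\Omega$. If $p$ is a node over that boundary point, exactly $N_p$ of the lifts end below $p$. Therefore
\begin{equation}\label{count}
\sum_q\frac{N_{f(q)}}{a_q}=m\delta'_\Omega,\qquad \sum_q\delta(q)\frac{N_{f(q)}}{a_q}=m\delta_\Omega.
\end{equation}
Since $\sum_ja_{i,j}=d$ and $\sum_{f(q)=p}a_q=d$, Theorem~\ref{hodge} reads
$$12\deg_B\lambda=n\Big(4d-\sum_{i,j}\frac1{a_{i,j}}\Big)-3nd+m\delta'_\Omega.$$
Dividing by $m$ gives the formula for $\lambda$.

The degree of $\delta$ on $B$ is the number of nodes in the fibers of the relatively minimal smooth model of $S$, cf.\ \cite[3.D]{HM2}. Resolving $S$ replaces $q$ by $N_{f(q)}/a_q$ nodes, all with the same value $\delta(q)$. The $(-1)$-curves in the fibers are exactly the rational tails. Contracting one deletes a node of value $0$ and preserves the values of the others. When no rational tail is left, no node of value $0$ is left, since a side of genus zero is a tree of rational curves and contains a tail. So $\deg_B\delta$ is the second sum in \eqref{count}.
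\end{proof}

\begin{example}\label{bridge}
In \cite{C}, the condition for $\delta(q)=1$ is phrased as saying that $q$ maps to a node of the stabilization. This agrees with our definition unless a tree of rational tails is attached to a component that is in turn contracted to a node. That case does occur. Take
$${\bf r}=\big((1234),\ (1432),\ (12)(345),\ (12)(354)\big),$$
so that $d=5$ and $g=2$. Since $\gamma_3\gamma_4=1$, the curve $C_3({\bf r})$ has five nodes, one for each letter, with $a_q=1$. It has four rational components $R_{1234}$, $R_5$, $R_{12}$ and $R_{345}$, indexed by the nodes they contain. Stabilization contracts $R_5\cup R_{345}$ to a node, so the fifth node maps to a node. But it disappears with the $(-1)$-curve $R_5$ and contributes nothing to $\deg h^*\delta$. The condition in \cite{C} must therefore be read as we have stated it.
\end{example}

\begin{remark}\label{mumford}
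For comparison, here is the short form of the earlier algebraic proof. One has $\omega_{S/B}(\sum\Gamma_{i,j})=f^*\omega_{T/B}(\sum\Sigma_i)$, $\Gamma_{i,j}^2=\Sigma_i^2/a_{i,j}$ and $\omega_{T/B}^2=-\sum N_p$. Squaring the first identity gives
$$\omega_{S/B}^2=\sum_{i,j}(-\Sigma_i^2)\Big(a_{i,j}-\frac1{a_{i,j}}\Big)-d\sum_pN_p.$$
Thus Theorem~\ref{hodge} is equivalent to $12\deg_B\lambda=\omega_{S/B}^2+\sum_qN_{f(q)}/a_q$, which is Mumford's relation for $S$. The earlier proof takes few lines because it quotes this equivalent statement. The argument above proves it.
\end{remark}

\section{Cyclic covers}

Both applications in \cite{C} need the absence of rational tails, which is checked there separately in each case. A single count covers both.

\begin{lemma}\label{tail}
If no $\gamma_i$ has a fixed point, then $\delta_\Omega=\delta'_\Omega$.
\end{lemma}

\begin{proof}
It suffices to exclude rational tails. A tail would cover one component of the target, with some degree $e$, and be branched at most over the node and two of the $p_i$. By Riemann-Hurwitz, it would have $e+2$ points over these three. But it has one point over the node and at most $e/2$ over each $p_i$.
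\end{proof}

Let $\gamma$ be a $d$-cycle and let ${\bf r}=(\gamma^{a_1},\ldots,\gamma^{a_4})$, where $0<a_i<d$, $d$ divides $\sum a_i$, and $\gcd(a_1,\ldots,a_4,d)=1$. This is the monodromy of the curve $y^d=\prod(x-p_i)^{a_i}$. Let $\Omega$ be its orbit, and put
$$P=\sum_{1\le i<j\le3}\gcd(a_i+a_j,d)^2,\qquad Q=\sum_{i=1}^4\gcd(a_i,d)^2.$$

\begin{corollary}[\cite{C}]\label{cyclic}
For cyclic covers of genus $g\ge2$, we have
$$\deg h^*\lambda=\frac{P+d^2-Q}{12d},\qquad s(\ZZ)=\frac{12P}{P+d^2-Q}.$$
\end{corollary}

\begin{proof}
Moving $p_4$ conjugates each $\gamma_i$ inside the abelian group $\langle\gamma\rangle$, so $|\Omega|=1$. The vanishing loops have monodromy $\gamma^{\pm(a_i+a_j)}$ for $1\le i<j\le3$. The reciprocals of the cycle lengths of $\gamma^a$ add up to $\gcd(a,d)^2/d$. Hence $\sum1/a_{i,j}=Q/d$, and $\delta_\Omega=\delta'_\Omega=P/d$ by Lemma~\ref{tail}. Now apply Theorem~\ref{slope}.
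\end{proof}

\begin{remark}
As explained in \cite[\S 2]{C}, Kontsevich's formula identifies $2\deg h^*\lambda$ with the sum of the non-negative Lyapunov exponents of this family. The resulting value $(P+d^2-Q)/6d$ is due to Forni, Matheus and Zorich \cite{FMZ}.
\end{remark}

\section{Quadratic differentials}

Let $\nu=(d_1,\ldots,d_l)$ be a partition of $4g-4$ into positive odd parts. For even $d$, take $c_1$ of cycle type $(d_1+2,\ldots,d_l+2,2,\ldots,2)$, and take $c_2,c_3,c_4$ of cycle type $(2,\ldots,2)$. Under such a cover, a quadratic differential on $\PP^1$ with simple poles at the four points $p_i$ pulls back to one with zeros of orders $d_1,\ldots,d_l$. Put
$$\kappa_\nu=\frac1{24}\sum_{i=1}^l\frac{d_i(d_i+4)}{d_i+2}.$$

\begin{corollary}[\cite{C}]\label{quadratic}
Every component of this Hurwitz space satisfies
$$12\deg h^*\lambda=\delta_\Omega+6\kappa_\nu|\Omega|,\qquad s(\ZZ)=\frac{12\,\delta_\Omega}{\delta_\Omega+6\kappa_\nu|\Omega|}.$$
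\end{corollary}

\begin{proof}
Since the $a_{i,j}$ add up to $4d$, we have
$$d-\sum_{i,j}\frac1{a_{i,j}}=\sum_{i,j}\Big(\frac{a_{i,j}}4-\frac1{a_{i,j}}\Big).$$
The cycles of length $2$ contribute zero, and the others contribute $6\kappa_\nu$ in total. Now apply Lemma~\ref{tail} and Theorem~\ref{slope}.
\end{proof}

\begin{remark}
Let $N_{d,\nu}$ and $\delta_{d,\nu}$ be the sums of $|\Omega|$ and of $\delta_\Omega$ over all orbits. Let $c_\nu$ be the Siegel-Veech constant and $L_\nu$ the sum of Lyapunov exponents of the stratum $\mathcal Q(\nu)$, normalized as in \cite[\S 3]{C}. That section uses two facts from dynamics: $\delta_{d,\nu}/(6N_{d,\nu})\to c_\nu$ as $d\to\infty$, and the formula $L_\nu=\kappa_\nu+c_\nu$ of Eskin, Kontsevich and Zorich \cite{EKZ}. We do not reprove them, and they play no role in Theorem~\ref{slope}. Given them, summing the degrees in Corollary~\ref{quadratic} over all orbits shows that the slope of the Hurwitz space tends to $12c_\nu/L_\nu$, which is the relation found in \cite{C}.
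\end{remark}

\end{document}
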